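\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\E}{\operatorname{\mathbb{E}}}
\renewcommand{\P}{\operatorname{\mathbb{P}}}
\newcommand{\IND}[1]{\mathbb{I}\{#1\}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\R}{\mathscr{R}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\fdr}{\textnormal{\textsc{fdr}}}
\newcommand{\fdp}{\textnormal{\textsc{fdp}}}
\newcommand{\fnr}{\textnormal{\textsc{fnr}}}
\newcommand{\fnp}{\textnormal{\textsc{fnp}}}

\title{A First-moment Proof of the Multiple Testing Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{AC} found the signal strength below which no threshold procedure has nontrivial risk in a sparse location model with asymptotically generalized Gaussian tails. They showed that, above it, the Benjamini--Hochberg and Barber--Cand\`es procedures both have vanishing risk. We give a short, self-contained proof of all three statements. It consists in taking expectations in two counting inequalities, and uses no empirical process theory, concentration inequality or variance calculation. The resulting bounds hold at every sample size, and in the normal model they are precise enough to give the exact limiting risk at the boundary.
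\end{abstract}

\section{Introduction}\label{sec:intro}

The procedure of \citet{BH}, abbreviated BH, controls the false discovery rate when the null distribution is known. The procedure of \citet{BC}, abbreviated BC, does so when that distribution is only known to be symmetric. The main result of \citet{AC} is that both are also optimal to first order, among threshold procedures, in a large class of location models. It has three parts: a lower bound for an oracle, and a matching upper bound for each procedure. These are Theorems~\ref{thm:lower}--\ref{thm:BC} there, and we keep the same numbers.

Our contribution is a simpler proof of the three parts, based on two observations. For the lower bound, a threshold that selects the $k$-th largest statistic makes at least $k$ rejections. This bounds the loss of all thresholds at once in terms of the ranks of the false nulls. For the upper bounds, if BH or BC stops before reaching a given threshold, it is because few statistics exceed that threshold, and then few discoveries have been lost. There is therefore no need to show that stopping early is unlikely, which is the step that occupies the earlier proofs.

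\subsection{The risk of a threshold procedure}

We observe one statistic $X_i$ for each of $n$ null hypotheses, and write $\bX=(X_1,\dots,X_n)$. The false nulls form a set $\F\subset\{1,\dots,n\}$ of size $m\ge1$. A set $\R$ of rejections has false discovery and false non-discovery proportions
\[
\fdp(\R)=\frac{|\R\setminus\F|}{|\R|},\qquad \fnp(\R)=\frac{|\F\setminus\R|}{m},
\]
where $0/0=0$. Their expectations are denoted $\fdr$ and $\fnr$, and the \emph{risk} is $\fdr+\fnr$. Put
\[
\R_t=\{i: X_i\ge t\}.
\]
A \emph{threshold procedure} returns $\R_\tau$ for some $\tau$ computed from the data. The minimum of an empty set is $\infty$, and $\R_\infty=\emptyset$.

\subsection{The normal model and the BH and BC methods}

Suppose that the $X_i$ are independent and normal with unit variance, with mean $\mu>0$ on $\F$ and mean $0$ elsewhere. Let $q$ be the nominal level of BH and BC. In this model the three theorems read as follows.

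\begin{cor}\label{cor:normal}
Let $m=\lfloor n^{1-\beta}\rfloor$ and $\mu=\sqrt{2r\log n}$, with $0<\beta<1$ and $r>0$ fixed. When $r<\beta$, every threshold procedure has risk at least $1-o(1)$. When $r>\beta$, BH and BC have risk $o(1)$, provided that $q\to0$ and $\log(1/q)=o(\log n)$.
\end{cor}

The inequalities behind this statement also describe the transition between the two regimes.

\begin{cor}\label{cor:sharp}
Let $n/m\to\infty$, $a=\sqrt{2\log(n/m)}$ and $\mu=a+b$, with $b\in\mathbb R$ fixed. If $q\to0$ and $\log(1/q)=o(a)$, the risk of BH tends to $\P(\mathcal N(0,1)\ge b)$. So does the risk of BC if, in addition, $qm\to\infty$. No threshold procedure has a risk with smaller limit inferior.
\end{cor}

\begin{rem}
This limit was found by \citet{ACR}. They treat two-sided alternatives, show that BH attains the limit, and prove a lower bound over all procedures. Our lower bounds, like that of \citet{AC}, concern threshold procedures only. We include Corollary~\ref{cor:sharp} to show that the shorter argument does not lose precision here.
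\end{rem}

\subsection{Earlier proofs}

For the upper bounds, \citet{AC} show that the random threshold lies below a deterministic one with probability tending to one. They do so by expanding the empirical survival function, with a remainder controlled by a theorem of \citet{Eicker} on the standardized empirical process. \citet{RRJW} also compare with a deterministic threshold, using binomial tail bounds. They obtain optimal rates for both procedures under stronger, non-asymptotic assumptions on the tails. The analysis of BH in \citep{ACR} again locates its threshold, while \citet{Ghosh} treats a step-down procedure through uniform crossing estimates for the ordered P-values.

We keep the idea of comparing with a deterministic threshold $t$. However, locating the random threshold requires a lower deviation bound for $|\R_t|$, and for BC also an upper deviation bound for the number of statistics below $-t$. Lemma~\ref{lem:main} replaces both by one deterministic inequality, which we have not seen in the literature.

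For the lower bound, \citet{AC} pass to subsequences, divide the thresholds into four ranges, and rely on Chebyshev's inequality. Later lower bounds for threshold procedures come from integrating a deviation bound \citep{CR} or from replacing the procedure by a deterministic proxy \citep{RRJW,RJW}. Working with ranks removes the threshold from the problem before any probability is computed.

\subsection{Content}

Section~\ref{sec:model} sets up the model and states the lower bound. Sections~\ref{sec:BH} and~\ref{sec:BC} state the upper bounds for BH and BC. Everything is proved in Section~\ref{sec:proofs}. This includes the known fact that both procedures control the false discovery rate, which \citet{AC} quote.

\section{The AGG model}\label{sec:model}

\subsection{The oracle procedure}

The oracle sees both $\bX$ and $\F$, and picks the best threshold for that realization. Its risk is
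\[
\E\Big[\min_{t\in\mathbb R}\big\{\fdp(\R_t)+\fnp(\R_t)\big\}\Big],
\]
which is at most the risk of any threshold procedure.

\subsection{Location model and tail condition}

Throughout the paper we work in the location model
\begin{equation}\label{model}
X_i=Y_i+\mu\,\IND{i\in\F},\qquad \mu>0,
\end{equation}
where $Y,Y_1,\dots,Y_n$ are independent with a common continuous survival function $\Psi(y)=\P(Y\ge y)$. We discard the null event on which two of the $X_i$ coincide or one of them is zero. \citet{AC} draw $\F$ uniformly among the sets of size $m$. Our bounds hold for each fixed $\F$ and depend on it only through $m$, so they also hold under this prior.

The \emph{asymptotically generalized Gaussian (AGG) model} is the case where
\[
\log\Psi(x)\sim-x^\gamma/\gamma\ \text{ as }x\to\infty,\qquad
m=\lfloor n^{1-\beta}\rfloor,\qquad \mu=(\gamma r\log n)^{1/\gamma},
\]
with $\gamma>0$, $0<\beta<1$ and $r>0$ fixed. (The restriction $\gamma\ge1$ made in \citep{AC} will not be needed.) We use these assumptions through one consequence. If $x_n\sim\mu$, then $\log\Psi(x_n)\sim-r\log n$, and so
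\begin{equation}\label{tail}
\frac{n\Psi(x_n)}{m}=n^{\beta-r+o(1)}\qquad\text{whenever }x_n\sim\mu.
\end{equation}

\begin{thm}\label{thm:lower}
In the location model, the oracle risk is at least
\begin{equation}\label{lower}
1-\E\Big[1\wedge\frac{m}{n\Psi(\mu+Y)}\Big],
\end{equation}
where $m/0=\infty$. In the AGG model with $r<\beta$, it is therefore at least $1-o(1)$.
\end{thm}

\section{The performance of the BH method}\label{sec:BH}

The BH procedure at level $q>0$ uses the threshold
\begin{equation}\label{BH}
\tau_{\rm BH}=\min\big\{s\in\{X_1,\dots,X_n\}: n\Psi(s)\le q|\R_s|\big\}.
\end{equation}
This is the usual step-up rule for the P-values $P_i=\Psi(X_i)$, written in the manner of \citet{STS}. Indeed, at the $k$-th largest observation the condition says that the $k$-th smallest P-value is at most $kq/n$. As in \citep{AC}, the level may vary with $n$, subject to
\begin{equation}\label{q}
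n^cq\to\infty\quad\text{for every fixed }c>0.
\end{equation}

\begin{thm}\label{thm:BH}
In the location model, the BH procedure satisfies $\fdr\le q$ and
\begin{equation}\label{upperBH}
\fnr\le 1-\Psi(t-\mu)+\frac{n\Psi(t)}{qm}\qquad\text{for all }t>0.
\end{equation}
In the AGG model with $r>\beta$, under \eqref{q}, its $\fnp$ therefore tends to $0$ in mean and in probability. If also $q\to0$, its risk tends to $0$.
\end{thm}

\section{The performance of the BC method}\label{sec:BC}

Let $N(s)=\#\{i:X_i\le-s\}$ and $|\bX|=\{|X_1|,\dots,|X_n|\}$. The BC procedure puts the observable quantity $1+N(s)$ in the place of $n\Psi(s)$:
\begin{equation}\label{BC}
\tau_{\rm BC}=\min\big\{s\in|\bX|: 1+N(s)\le q|\R_s|\big\}.
\end{equation}
The customary definition has $1\vee|\R_s|$ instead of $|\R_s|$. This only affects thresholds that reject nothing, so the set of rejections is the same.

\begin{thm}\label{thm:BC}
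In the location model with $Y$ symmetric about $0$, the BC procedure satisfies $\fdr\le q$ and
\begin{equation}\label{upperBC}
\fnr\le 1-\Psi(t-\mu)+\frac{1+n\Psi(t)}{qm}\qquad\text{for all }t>0.
\end{equation}
If moreover the model is AGG with $r>\beta$, then under \eqref{q} its $\fnp$ tends to $0$ in mean and in probability. If also $q\to0$, its risk tends to $0$.
\end{thm}

\begin{rem}
The proofs of \eqref{upperBH} and \eqref{upperBC} involve only the marginal distributions of the $X_i$. For the thresholds \eqref{BH} and \eqref{BC}, the conclusion $\fnp\to0$ thus holds under arbitrary dependence. In Theorems~\ref{thm:BH} and~\ref{thm:BC}, independence serves only to prove $\fdr\le q$.
\end{rem}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:lower}}

Let $K_i=\#\{j:X_j\ge X_i\}$ be the rank of $X_i$ from the top. For every $t$,
\begin{equation}\label{rank}
\fdp(\R_t)+\fnp(\R_t)\ \ge\ 1-\frac{|\R_t\cap\F|}{m\vee|\R_t|}\ \ge\ 1-\sum_{i\in\F}\frac1{m\vee K_i}.
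\end{equation}
The first inequality holds because the middle expression equals $\fnp(\R_t)$ if $|\R_t|\le m$, and $\fdp(\R_t)$ otherwise. The second holds because $i\in\R_t$ implies $|\R_t|\ge K_i$. The right-hand side is free of $t$, so it also bounds the loss of the oracle.

Since $X_j\ge Y_j$, we have $K_i\ge1+\#\{j\ne i:Y_j\ge X_i\}$. Given $X_i$, this last count is binomial with parameters $n-1$ and $p=\Psi(X_i)$. Using $\frac1{k+1}\binom{n-1}{k}=\frac1n\binom{n}{k+1}$,
\begin{equation}\label{binom}
\E\Big[\frac1{K_i}\,\Big|\,X_i\Big]\le\frac1n\sum_{k=0}^{n-1}\binom{n}{k+1}p^{k}(1-p)^{n-1-k}\le\frac1{np}.
\end{equation}
Given $X_i$, the $i$-th summand in \eqref{rank} thus has mean at most $\frac1m\wedge\frac1{n\Psi(X_i)}$. Taking expectations and summing over $i\in\F$ gives \eqref{lower}.

In the AGG model with $r<\beta$, \eqref{tail} gives $m/(n\Psi(\mu+y))\to0$ for each fixed $y$. The expectation in \eqref{lower} then tends to $0$ by dominated convergence. \qed

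\begin{rem}
The first step of \eqref{rank} refines the inequality $\fdp+\fnp\ge1-(m\wedge|\R|)/(m\vee|\R|)$, from which \citet{AC} start. The binomial calculation \eqref{binom} is classical; see \citep{BKY} for another use in multiple testing.
\end{rem}

\subsection{Proof of Theorem~\ref{thm:BH}}

The next lemma is deterministic, so $V$ and $T$ in it may depend on the data.

\begin{lem}\label{lem:main}
Let $V\ge0$ be a non-increasing function, let $T$ be a finite set containing every positive $X_i$, and let $\tau=\min\{s\in T:V(s)\le q|\R_s|\}$. Then
\[
\fnp(\R_\tau)\le\fnp(\R_t)+\frac{V(t)}{qm}\qquad\text{for all }t>0.
\]
\end{lem}

\begin{proof}
It is enough to show that $|\R_t\setminus\R_\tau|\le V(t)/q$. If this set is not empty, the smallest observation $x$ in $[t,\infty)$ is less than $\tau$. As $x\in T$, it must violate the condition defining $\tau$. Hence
\[
q|\R_t|=q|\R_x|<V(x)\le V(t).\qedhere
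\]
\end{proof}

\paragraph{False non-discoveries.}
Apply the lemma with $V=n\Psi$ and $T=\{X_1,\dots,X_n\}$, and take expectations. Since $\E[\fnp(\R_t)]=1-\Psi(t-\mu)$, the result is \eqref{upperBH}.

In the AGG model with $r>\beta$, take $t=\mu-\sqrt\mu$, which is positive for large $n$. Then $\Psi(t-\mu)\to1$, while $n\Psi(t)/(qm)\to0$ by \eqref{tail} and \eqref{q}. So $\fnp\to0$ in mean, and hence in probability.

\paragraph{False discoveries.}
The bound $\fdr\le q$ is due to \citet{BH}. We recall its leave-one-out proof \citep{BY,FZ}. Write $\R=\R_{\tau_{\rm BH}}$. Its size $\iota=|\R|$ is the largest $k\ge0$ such that at least $k$ P-values are at most $kq/n$. Let $\iota_i\ge1$ be the same index computed after setting $P_i$ to $0$. If $i\in\R$, then $P_i\le\iota q/n$, so this change affects none of the counts with $k\ge\iota$, and $\iota_i=\iota$. For $i\notin\F$, the variable $P_i$ is uniform and independent of $\iota_i$, whence
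\[
\E\Big[\frac{\IND{i\in\R}}{|\R|}\Big]\le\E\Big[\frac{\IND{P_i\le\iota_iq/n}}{\iota_i}\Big]\le\frac qn.
\]
Summing over $i\notin\F$ gives $\fdr\le q$, and with it the statement about the risk. \qed

\subsection{Proof of Theorem~\ref{thm:BC}}

\paragraph{False non-discoveries.}
Apply Lemma~\ref{lem:main} with $V=1+N$ and $T=|\bX|$, and take expectations. Since $X_i\ge Y_i$ and $Y$ is symmetric,
\[
\E[N(t)]\le n\P(Y\le-t)=n\Psi(t),
\]
which gives \eqref{upperBC}. This bound exceeds \eqref{upperBH} by $1/(qm)$, and in the AGG model $qm\to\infty$ by \eqref{q} and $\beta<1$. So when $r>\beta$, the same choice of $t$ shows that $\fnp\to0$ in mean and in probability.

\paragraph{False discoveries.}
The bound $\fdr\le q$ is due to \citet{BC}. We give a version of the leave-one-out proof of \citet{BCS}. Write $\tau=\tau_{\rm BC}$ and define
\[
\sigma=\min\big\{s\in|\bX|:N(s)\le q(1+|\R_s|)\big\}.
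\]
Fix $i\notin\F$. Let $\bX'$ be $\bX$ with the sign of $X_i$ reversed, and mark with a prime any quantity computed from $\bX'$.

Suppose that $X_i\ge\tau$. For $0<s\le X_i$ we have $N'(s)=1+N(s)$ and $1+|\R'_s|=|\R_s|$, so on this range the conditions defining $\sigma'$ and $\tau$ coincide. As $|\bX'|=|\bX|$, it follows that $\sigma'=\tau$. Consequently $X_i'\le-\sigma'$ and $N'(\sigma')=1+N(\tau)\le q|\R_\tau|$. This proves
\[
\frac{\IND{X_i\ge\tau}}{|\R_\tau|}\le q\,\frac{\IND{X_i'\le-\sigma'}}{N'(\sigma')},
\]
an inequality that is trivial when $X_i<\tau$. By symmetry and independence, $\bX'$ has the law of $\bX$, so the primes disappear on taking expectations. Summing over $i\notin\F$,
\[
\fdr\le q\,\E\Big[\frac{\#\{i\notin\F:X_i\le-\sigma\}}{N(\sigma)}\Big]\le q.
\]
The statement about the risk follows. \qed

\subsection{Proof of Corollaries~\ref{cor:normal} and~\ref{cor:sharp}}

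The standard normal law is symmetric and satisfies $\log\Psi(x)=-x^2/2+O(\log x)$ as $x\to\infty$. Corollary~\ref{cor:normal} is thus an instance of the three theorems with $\gamma=2$.

In the setting of Corollary~\ref{cor:sharp}, the same estimate gives, for each fixed $z$,
\begin{equation}\label{tail2}
\log\frac{n\Psi(a+z)}{m}=-az+o(a).
\end{equation}
The integrand in \eqref{lower} therefore tends to $0$ on the event $\{Y<-b\}$, so the oracle risk is at least $\P(Y<-b)-o(1)=\Psi(b)-o(1)$. In the other direction, fix $\delta>0$ and take $t=a+\delta$ in \eqref{upperBH} and \eqref{upperBC}. Their last terms tend to $0$, by \eqref{tail2} and the assumptions on $q$. Each procedure then has risk at most
\[
q+1-\Psi(\delta-b)+o(1)=\Psi(b-\delta)+o(1).
\]
Letting $\delta\downarrow0$ completes the proof. \qed

\end{document}
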